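\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{A short proof of convergence to an extreme value distribution
under weak quantitative recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For non-uniformly expanding systems, Holland, Rabassa and Sterk bounded the rate
at which maxima along orbits approach the Gumbel law in terms of the measure of
certain recurrence sets. We give a short proof of their theorem, whose only
external ingredient is Lebesgue's differentiation theorem. Short returns at all
scales are controlled at once, at a Lebesgue point of a single integrable function.
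The resulting estimate is also sharper: recurrence sets of measure
$O((\log n)^{-\alpha})$ give an error $O((\log\log n)^2(\log n)^{-\alpha})$, for
every $\alpha>0$ and uniformly in the level.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and background}

\subsection{Extremes along orbits}

Let $f$ be a measurable map of a $d$-dimensional Riemannian manifold $\XX$,
preserving a compactly supported probability measure $\nu$. We write $m$ for the
volume and $B(x,r)$ for the open ball. To a point $\tilde x\in\XX$ we attach the
observable and the maxima
\[
\phi(x)=-\log\dist(x,\tilde x),\qquad M_n=\max_{0\le j<n}\phi\circ f^j .
\]
For $u\in\mathbb R$ put
\[
u_n=\frac{u+\log n}{d},\qquad \tau_n(u)=n\nu\{\phi>u_n\},\qquad
G_{\sqrt n}(u)=\Big(1-\frac{\tau_n(u)}{\sqrt n}\Big)^{\sqrt n},
\]
the last quantity being defined when $\tau_n(u)\le\sqrt n$. If $\nu$ is absolutely
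continuous, then $\tau_n(u)\to C(\tilde x)e^{-u}$ at typical points $\tilde x$.
Independent observations would then give
$\nu\{M_n\le u_n\}\to\exp\{-C(\tilde x)e^{-u}\}$, the extreme value distribution
(EVD) of Gumbel type \cite{LLR}. The problem is to obtain this limit along orbits,
together with a bound on
\[
\mathcal B(n,u):=\big|\nu\{M_n\le u_n\}-G_{\sqrt n}(u)\big|,
\]
which is the part of the error caused by the dynamics.

\subsection{Quantitative recurrence and rates of convergence}

Given an increasing function $\tilde g$, the \emph{recurrence sets} are
\[
E_n=\big\{x\in\XX:\ \dist(x,f^jx)\le n^{-1/d}\text{ for some }1\le j\le\tilde g(n)\big\}.
\]
Their use in extreme value theory goes back to Collet \cite{Collet}. The case where
$\nu(E_n)$ decays as a power of $n$ was treated in \cite{HNT,HN}. Holland, Rabassa
and Sterk \cite[Theorem 2.1]{HRS} obtained convergence rates when $\nu(E_n)$ decays
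much more slowly, even logarithmically. The purpose of this article is to give a
simpler proof of that theorem.

The proof in \cite{HRS} follows Collet's scheme. Time is cut into blocks and gaps,
and short returns are estimated separately for each return time. The bound on
$\nu(E_n)$ is localised near $\tilde x$ by the Hardy--Littlewood maximal inequality
and the Borel--Cantelli lemma, along scales whose consecutive ratios tend to one.
One then interpolates between the scales and optimises the exponents. See
\cite{FFT15} and \cite[Chapter 6]{book} for other accounts of blocking with error
terms, and \cite[Section 13]{RS} for a recent use of the localisation argument.

A second approach, equivalent at the level of limit laws \cite{FFT10}, goes through
hitting times. Hirata, Saussol and Vaienti \cite{HSV} use a one-step recursion which
needs no blocks. Saussol \cite{Saussol09} and P\`ene and Saussol \cite{PS} treat all
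short returns as one event, and dispose of it at a density point of a set of slowly
recurrent points; see also \cite{Rousseau}. The density argument is brief, but it
needs an almost sure bound on recurrence times as input, and it gives no rate.
For rates that rely on additional hyperbolic structure, see \cite{BS}.

We borrow the recursion from \cite{HSV}, and the single short return event from
\cite{Saussol09,PS}. Our contribution is the localisation step, which rests on two
observations. First, the hypotheses leave enough room for one set $E_N$ to serve
all times $n\in[N^2,N^4)$. Hence only the scales $N_k=2^{2^k}$ are needed. Second,
the function
\[
W=\sum_{k\ge1}\frac{1_{E_{N_k}}}{k^2\,\nu(E_{N_k})}
\]
is integrable. In small balls about a Lebesgue point of $W$, the set $E_{N_k}$
therefore has relative measure $O(k^2\nu(E_{N_k}))$, and $k$ is only of order
$\log\log n$. This quantitative form of the density argument replaces the maximal
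functions, the Borel--Cantelli argument, the interpolation and the optimisation. It
uses only the differentiation theorem, which is needed in any case to find the
limit of $\tau_n(u)$.

Section \ref{sec.statement} contains the assumptions and the theorem. In Section
\ref{sec.general} we state three propositions and deduce the theorem from them.
Section \ref{sec.further}, which is not needed for the theorem, adapts the argument
to two other settings of \cite{HRS}. The three propositions are proved in Section
\ref{sec.proofs}.

\section{Statement of the main result}\label{sec.statement}

We write $a\sim b$ if $a/b\to1$, and $a\approx b$ if $a/b$ is bounded above and
below by positive constants. The constants $c,C>0$ and all implied constants may
depend on the system and on $\tilde x$, but not on $n$, $u$ or the radius of a ball.
The norm $\|\cdot\|_{\Lip}$ is the supremum norm plus the Lipschitz constant, and
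$v_d$ is the volume of the Euclidean unit ball. We keep the labels of \cite{HRS} for
the assumptions.

\begin{enumerate}
\item[(H1)] {\bf (Decay of correlations).} For Lipschitz $\varphi$, bounded
measurable $\psi$ and $j\ge1$,
\[
\Big|\int\varphi\cdot\psi\circ f^j\,d\nu-\int\varphi\,d\nu\int\psi\,d\nu\Big|
\le\Theta(j)\|\varphi\|_{\Lip}\|\psi\|_\infty .
\]
\item[(H2b)] {\bf (Weak recurrence).} For some $\gamma>1$, $\alpha>0$ and
$\tilde g(n)\sim(\log n)^\gamma$,
\[
\nu(E_n)\le C(\log n)^{-\alpha}.
\]
\item[(H2c)] {\bf (Intermediate recurrence).} For some $\gamma>1$, $\alpha\in(0,1)$
and $\tilde g(n)\sim(\log n)^\gamma$,
\[
\nu(E_n)\le C\exp\{-(\log n)^{\alpha}\}.
\]
\end{enumerate}

\begin{thm}\label{thm.main}
Let $\nu$ have a density $\rho\in L^{1+\delta}(m)$, where $\delta>0$. Assume (H1)
with $\Theta(j)=O(\theta_0^{j^\beta})$, where $\theta_0\in(0,1)$ and
$\beta\in(0,1]$. Assume (H2b) or (H2c), with $\gamma\beta>1$. Then for $\nu$-a.e.\
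$\tilde x$ there is a constant $C_1$ such that the following hold for all $n\ge16$
and all $u$ for which $G_{\sqrt n}(u)$ is defined.
\begin{enumerate}
\item Under (H2b),
\[
\mathcal B(n,u)\le C_1\frac{(\log\log n)^2}{(\log n)^\alpha}.
\]
\item Under (H2c),
\[
\mathcal B(n,u)\le C_1\exp\{-\tfrac14(\log n)^\alpha\}.
\]
\end{enumerate}
In both cases $C(\tilde x):=v_d\,\rho(\tilde x)$ is positive, and for every
$u\in\mathbb R$,
\begin{equation}\label{eq.gumbel}
\lim_{n\to\infty}\nu\{M_n\le u_n\}=\exp\{-C(\tilde x)e^{-u}\}.
\end{equation}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 2.1]{HRS}. The bounds stated there are
$C_1(\log n)^{-\alpha+\kappa}$ for $\kappa>C_2/\beta$, with $C_2>0$ a constant, and
$C_1\exp\{-(\log n)^{\tilde\alpha}\}$ for some $\tilde\alpha>0$. Here every
$\kappa>0$ and every $\tilde\alpha<\alpha$ are allowed. Ergodicity and the Lyapunov
exponents are not used. In \cite{HRS} the function $\tau_n$ is defined by the set
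$\{\phi\ge u_n\}$; this changes nothing, since spheres have zero volume.
\end{rmk}

\begin{rmk}
Under (H2b) the argument of \cite{HRS} requires $\kappa>1+1/\beta$, so its error
bound yields \eqref{eq.gumbel} only for $\alpha>1+1/\beta$. The loss of $1/\beta$
comes from summing over return times, and the loss of $1$ from the number of
scales. Neither occurs below.
\end{rmk}

\section{General convergence estimates and proof of the main theorem}\label{sec.general}

\subsection{Three key estimates}

For a measurable set $B$, let
\[
A_n(B)=\{x:\ f^jx\notin B\text{ for }0\le j<n\},\qquad
S_t(B)=\bigcup_{0<j<t}f^{-j}B,
\]
so that $A_0(B)=\XX$, and let
\[
\Gamma(B,t)=\sup_{\ell\ge0}
\big|\nu(B\cap f^{-t}A_\ell(B))-\nu(B)\nu(A_\ell(B))\big|.
\]
The first proposition is a form of the estimate of \cite[Section 2]{HSV}. It uses
only the invariance of $\nu$.

\begin{prop}\label{prop.recursion}
If $p=\nu(B)>0$, then for all integers $n,t\ge1$,
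\[
\big|\nu(A_n(B))-(1-p)^n\big|\le\frac{\nu(B\cap S_t(B))}{p}+tp+n\Gamma(B,t).
\]
\end{prop}

From now on $B_r=B(\tilde x,r)$. Lebesgue's differentiation theorem states that,
for $h\in L^1(m)$,
\begin{equation}\label{eq.leb}
\lim_{r\to0}\frac1{v_dr^d}\int_{B_r}h\,dm=h(\tilde x)
\qquad\text{for $m$-a.e.\ }\tilde x .
\end{equation}
The second proposition is the usual Lipschitz approximation of a ball, and the
third is the localisation step.

\begin{prop}\label{prop.mixing}
Under (H1), for $r>0$, $t\ge1$ and $0<\eta\le1$,
\[
\Gamma(B_r,t)\le2\Theta(t)/\eta+\nu(B_{r+\eta}\setminus B_r).
\]
If $\rho\in L^{1+\delta}(m)$ and $\tilde x\notin\partial\XX$, the last term is at
most $C\eta^{\delta/(1+\delta)}$ for all small $r$ and $\eta$.
\end{prop}

\begin{prop}\label{prop.local}
Let $\nu$ be absolutely continuous and let $F_1,F_2,\dots$ be measurable sets. For
$\nu$-a.e.\ $\tilde x$ there are $C,r_0>0$ such that
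\[
\nu(B_r\cap F_k)\le Ck^2\,\nu(F_k)\,\nu(B_r)
\qquad\text{for all }k\ge1\text{ and }r\le r_0 .
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.mainproof}

Let $N_k=2^{2^k}$. Fix $\tilde x\notin\partial\XX$ such that $\rho(\tilde x)>0$,
\eqref{eq.leb} holds for $h=\rho$, and Proposition \ref{prop.local} holds for
$F_k=E_{N_k}$. Such points have full $\nu$-measure. Since $\mathcal B\le1$, it is
enough to treat large $n$. As $N_{k+1}=N_k^2$, there is $k=O(\log\log n)$ for which
$N=N_k$ satisfies $n^{1/4}<N\le n^{1/2}$. Put
\[
t=\lfloor\tilde g(N)\rfloor\approx(\log n)^\gamma,\qquad
r_*=\tfrac12N^{-1/d},\qquad\text{so that}\quad\nu(B_{r_*})\approx1/N .
\]

Let $r\le r_*$. If $x$ and $f^jx$ both lie in $B_r$, then
$\dist(x,f^jx)\le N^{-1/d}$. Hence $B_r\cap S_t(B_r)\subset E_N$, and Propositions
\ref{prop.recursion} and \ref{prop.local} give
\begin{equation}\label{eq.three}
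\big|\nu(A_n(B_r))-(1-\nu(B_r))^n\big|
\le Ck^2\nu(E_N)+t\nu(B_r)+n\Gamma(B_r,t).
\end{equation}
The second term is $O(t/N)=O(n^{-1/5})$. Because $\gamma\beta>1$, the quantity
$\Theta(t)\le C\exp\{-c(\log n)^{\gamma\beta}\}$ decays faster than any power of
$n$. Proposition \ref{prop.mixing} with $\eta=n^{-2(1+\delta)/\delta}$ then shows
that the third term is $O(1/n)$. So the left side of \eqref{eq.three} is
$O(\varepsilon_n)$, where
\[
\varepsilon_n=(\log\log n)^2\,\nu(E_N)+n^{-1/5}.
\]
The same is true for $r>r_*$. Indeed, both $\nu(A_n(B_r))$ and $(1-\nu(B_r))^n$ are
non-increasing in $r$, and at $r=r_*$ both are at most
$e^{-c\sqrt n}+O(\varepsilon_n)=O(\varepsilon_n)$.

Now take $r=e^{-u_n}$, so that $\{M_n\le u_n\}=A_n(B_r)$ and
$\tau_n(u)=n\nu(B_r)$. For $q\ge1$ and $0\le\tau\le q$ we have
\[
1\ge e^\tau(1-\tau/q)^q\ge(1-\tau^2/q^2)^q\ge1-\tau^2/q,
\]
and so $|(1-\tau/q)^q-e^{-\tau}|\le\tau^2e^{-\tau}/q\le1/q$. Taking $q=n$ and
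$q=\sqrt n$ we obtain, uniformly in $u$,
\[
\nu\{M_n\le u_n\}=e^{-\tau_n(u)}+O(\varepsilon_n),\qquad
\mathcal B(n,u)=O(\varepsilon_n).
\]
Since $\log N>\frac14\log n$, condition (H2b) gives
$\nu(E_N)\le C(\log n)^{-\alpha}$, which proves part 1. Condition (H2c) gives
$\nu(E_N)\le C\exp\{-4^{-\alpha}(\log n)^\alpha\}$, which proves part 2 because
$4^{-\alpha}>\frac14$. Finally $r^d=e^{-u}/n$, so
$\tau_n(u)\to v_d\,\rho(\tilde x)e^{-u}$ by \eqref{eq.leb}. This proves
\eqref{eq.gumbel}. \hfill$\square$

\section{Further remarks on systems modelled by Young towers}\label{sec.further}

The assumption on the density entered only through differentiation and through the
measure of balls and annuli. We describe two settings in which it can be dropped.

\subsection{Non-uniformly hyperbolic systems}

Here $\nu$ may be singular. Let $\pi:(F,\Delta,\mu)\to(f,\XX,\nu)$ be a
measure-preserving factor map, and let $s:\Delta\to\Delta$ be measurable. For a
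Young tower \cite{Young1}, $s$ slides each point along its stable leaf to a
reference unstable leaf. We assume the following.

\begin{enumerate}
\item[(H1t)] For some $\lambda\in(0,1)$ we have
$\dist(f^j\pi y,f^j\pi sy)\le C\lambda^j$ for all $y$ and $j\ge0$. For Lipschitz
$\varphi$ on $\XX$ and bounded measurable $\psi$ on $\Delta$,
\[
|\Cov_\mu(\varphi\circ\pi,\ \psi\circ s\circ F^j)|
\le\Theta(j)\|\varphi\|_{\Lip}\sup|\psi| .
\]
\item[(H3)] For $\nu$-a.e.\ $\tilde x$ there is $\sigma\in(0,1]$ such that
$\nu(B_{r+\eta}\setminus B_r)\le C\eta^\sigma$ for all small $r\ge0$ and $\eta>0$.
\end{enumerate}

In \cite{HRS}, (H3) is required only for $\eta<r$. For a measure without atoms, the
other cases follow by summing over geometrically shrinking annuli. The statement of
\cite[Theorem 2.8]{HRS} assumes decay of correlations for pairs of Lipschitz
functions, but its proof (Lemma 6.2 there) applies the same rate to bounded
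functions that are constant on stable leaves. Condition (H1t) makes this explicit,
and we claim nothing under the weaker assumption.

\begin{prop}
Assume (H1t) and (H3). The following hold for $\nu$-a.e.\ $\tilde x$.
\begin{enumerate}
\item If $\Theta(j)=O(\theta_0^{j^\beta})$ and (H2b) or (H2c) holds with
$\gamma\beta>1$, then the corresponding bound of Theorem \ref{thm.main} holds.
\item Let $\Theta(j)=O(j^{-\zeta})$, and let $\nu(E_n)=O(n^{-\alpha})$ with
$\tilde g(n)\sim n^\gamma$. If $3/(\zeta\sigma)<\kappa<\gamma$, then along any
sequence of levels for which $\tau_n$ stays bounded,
\[
\mathcal B(n,u)=O\big((\log n)^{2+2\alpha}n^{-\alpha}+n^{\kappa-1}+n^{-1/2}\big).
\]
\end{enumerate}
\end{prop}

The bounds in part 1 are uniform in $u$, so they also cover non-linear sequences of
levels.

\begin{proof}
We use Besicovitch's differentiation theorem \cite[\S\S2.8--2.9]{Federer}: for
$W\in L^1(\nu)$ and $\nu$-a.e.\ $\tilde x$, the $\nu$-averages of $W$ over $B_r$
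tend to $W(\tilde x)$, and $m(B_r)/\nu(B_r)$ has a finite limit. Thus the proof of
Proposition \ref{prop.local} applies to $\nu$. Together with (H3), the theorem also
gives $cr^d\le\nu(B_r)\le Cr^\sigma$ for small $r$.

We estimate $\Gamma$ as in \cite{GHN,HRS}. Let $i=\lfloor t/2\rfloor$ and
$\psi=1_{A_\ell(B_r)}\circ f^i\circ\pi$. The quantity to be bounded is
$\Cov_\mu(1_{B_r}\circ\pi,\psi\circ F^{t-i})$. If $\psi(y)\ne\psi(sy)$, then
$|\dist(f^j\pi y,\tilde x)-r|\le C\lambda^j$ for some $j\ge i$. By (H3) and
invariance, such $y$ have measure $O(\lambda^{\sigma i})$. Replace $\psi$ by
$\psi\circ s$, and approximate $1_{B_r}$ as in Proposition \ref{prop.mixing}. This
gives
\[
\Gamma(B_r,t)\le C\big(\Theta(t-i)/\eta+\eta^\sigma+\lambda^{\sigma t/2}\big).
\]

For part 1, repeat Section \ref{sec.mainproof} with $\eta=n^{-2/\sigma}$, and with
$n^{-\sigma/(5d)}$ in place of $n^{-1/5}$.

For part 2, use the scales $N_k=2^k$, and take $N=N_k\approx n/(\log n)^2$,
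$t=\lceil n^\kappa\rceil$ and $\eta=t^{-\zeta/2}$. For large $n$ we have
$t\le\tilde g(N)$. We also have $e^{-u_n}\le r_*$, because
$n\nu(B_{r_*})\to\infty$ while $\tau_n$ is bounded. So \eqref{eq.three} applies, and
its three terms give the three terms claimed. Passing to $G_{\sqrt n}$ costs
$O(n^{-1/2})$ as before.
\end{proof}

\subsection{Systems with stretched exponential return times}

Let $f$ be Lipschitz and modelled by an aperiodic expanding Young tower, with base
$\Lambda$ and return time $R$ satisfying $m\{R>n\}=O(\theta_0^{n^\beta})$, where
$\theta_0,\beta\in(0,1)$. This is the setting in which \cite[Theorem 2.5]{HRS} is
proved. We use the following facts from \cite{Young2}. The map $f^R$ preserves a
probability measure $\nu_0\le Cm$ on $\Lambda$. The measure $\nu(A)$ is a constant
multiple of $\sum_{j\ge0}\nu_0(\{R>j\}\cap f^{-j}A)$. Condition (H1) holds with
$\Theta(j)=O(e^{-j^b})$ for every $b<\beta$.

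\begin{prop}
In this setting, for $\nu$-a.e.\ $\tilde x$, the limit \eqref{eq.gumbel} holds and
$\mathcal B(n,u)=O(\exp\{-(\log n)^{\tilde\beta}\})$ for every
$\tilde\beta<\beta^2$.
\end{prop}

\begin{proof}
The bound on the density and the passage to multiples of a return time follow
\cite{Collet,HRS}. The use of correlations to bound recurrence follows
\cite{Saussol06}.

Fix $b<\beta$ and a Lipschitz constant $K\ge2$ for $f$. Let $A$ be compact. If
$j<R(x)\le L$ and $f^jx\in A$, then $f^Rx$ lies in $\bigcup_{i=1}^Lf^iA$, whose
volume is at most $LK^{dL}m(A)$. By invariance of $\nu_0$,
\[
\nu(A)\le CL^2K^{dL}m(A)+C\int_{\{R>L\}}R\,d\nu_0 .
\]
Hence $\nu\ll m$. For $m(A)$ small, the choice
$L=\lceil|\log m(A)|/(2d\log K)\rceil$ gives $\nu(A)\le C\exp\{-|\log m(A)|^b\}$.
Proposition \ref{prop.mixing} with $\eta=e^{-t^b/2}$ now gives
$\Gamma(B_r,t)\le C\exp\{-ct^{b^2}\}$ for small $r$. If $\gamma>b^{-2}$, the third
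term of \eqref{eq.three} is again $O(1/n)$.

It remains to bound $\nu(E_n)$. Let $D_j=\{x:\dist(x,f^jx)\le\eta\}$. Partition the
support of $\nu$ into $O(\eta^{-d})$ Borel sets $Q_i\subset B(z_i,\eta)$. Choose
$h_i$ with $1_{B(z_i,2\eta)}\le h_i\le1_{B(z_i,3\eta)}$ and
$\|h_i\|_{\Lip}\le2/\eta$. By (H1),
\[
\nu(D_j)\le\sum_i\int h_i\cdot1_{Q_i}\circ f^j\,d\nu
\le Ce^{-|\log\eta|^b}+C\eta^{-d-1}e^{-j^b}.
\]
For large $n$, take $J=\lfloor\log n/(4d\log K)\rfloor$ and
$\eta=e^{-J^b/(d+2)}$. Suppose that $\dist(x,f^jx)\le n^{-1/d}$ with $j<J$, and let
$j'\in[J,2J)$ be a multiple of $j$. The triangle inequality gives
$\dist(x,f^{j'}x)\le K^{2J}n^{-1/d}\le\eta$. Therefore
$E_n\subset\bigcup_{J\le j\le\tilde g(n)}D_j$, and
\[
\nu(E_n)\le C(\log n)^\gamma\exp\{-c(\log n)^{b^2}\}.
\]
So (H2c) holds for every $\gamma>1$ and $\alpha<b^2$. Now apply Section
\ref{sec.mainproof}, with $b$ close to $\beta$.
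\end{proof}

\section{Proofs of the key estimates}\label{sec.proofs}

\subsection{Proof of Proposition \ref{prop.recursion}}

Write $A_i=A_i(B)$ and $S=S_t(B)$. Since $A_{i+1}=f^{-1}A_i\setminus B$ and $\nu$ is
invariant,
\[
e_i:=\nu(A_{i+1})-(1-p)\nu(A_i)=\int_{f^{-1}A_i}(p-1_B)\,d\nu .
\]
The set $f^{-1}A_i$ consists of the points that avoid $B$ at times $1,\dots,i$.
Dropping the constraints at times less than $t$ enlarges it to $f^{-t}A_\ell$, where
$\ell=\max\{i+1-t,0\}$, and adds only points of $S$. As $\nu(S)\le tp$, we get
\[
|e_i|\le\nu(B\cap S)+tp^2+\Gamma(B,t).
\]
Finally
\[
\nu(A_n)-(1-p)^n=\sum_{i=0}^{n-1}(1-p)^{n-1-i}e_i,
\]
and the weights in this sum add up to at most $\min\{n,1/p\}$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop.mixing}}

Let $h$ equal $1$ on $B_r$, vanish outside $B_{r+\eta}$, and be affine in
$\dist(\cdot,\tilde x)$ in between. Then $\|h\|_{\Lip}\le2/\eta$. For a measurable
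set $A$ put $\chi=1_A\circ f^t-\nu(A)$, so that $|\chi|\le1$. By (H1),
\[
\Big|\int_{B_r}\chi\,d\nu\Big|
\le\Big|\int h\chi\,d\nu\Big|+\int|h-1_{B_r}|\,d\nu
\le2\Theta(t)/\eta+\nu(B_{r+\eta}\setminus B_r).
\]
For small $r$ and $\eta$, polar coordinates at $\tilde x$ give
$m(B_{r+\eta}\setminus B_r)\le C\eta$. By H\"older's inequality, the $\nu$-measure
of this annulus is at most $\|\rho\|_{1+\delta}(C\eta)^{\delta/(1+\delta)}$.
\hfill$\square$

\subsection{Proof of Proposition \ref{prop.local}}

We may omit those $k$ for which $\nu(F_k)=0$. The function
$W=\sum_k1_{F_k}/(k^2\nu(F_k))$ satisfies $\int W\,d\nu\le\sum_kk^{-2}<\infty$.
Apply \eqref{eq.leb} to $W\rho$ and to $\rho$. For $\nu$-a.e.\ $\tilde x$ this gives
$r_0>0$ such that
\[
\int_{B_r}W\,d\nu\le(W(\tilde x)+1)\,\nu(B_r)\qquad\text{for all }r\le r_0,
\]
with $W(\tilde x)<\infty$. Now integrate the inequality
$1_{F_k}\le k^2\nu(F_k)\,W$ over $B_r$. \hfill$\square$

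\end{document}
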